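# Hardness of Approximation for Morse Matching via Relative Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Rathod proved that Max-Morse Matching on 2-complexes is NP-hard to approximate within $1-\frac1{4914}+\epsilon$ and UGC-hard to approximate within $1-\frac1{702}+\epsilon$. They also proved that Min-Morse Matching on 3-complexes with $n$ simplices is NP-hard to approximate within $O(n^{1-\epsilon})$.

We give short proofs of these results. Gluing many copies of a complex along a subcomplex lets us forbid the matching from touching that subcomplex. The gadget for the maximization problem then shrinks to two cones over cycles, and the constants improve slightly. The minimization result follows directly from 3SAT, without the NP-hardness of collapsibility.

## 1 Introduction

Forman's discrete Morse theory [6] simplifies a simplicial complex by cancelling simplices in pairs. The pairs form a *discrete gradient*, or *Morse matching*. The unpaired, or *critical*, simplices correspond to the cells of a smaller complex of the same homotopy type.

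### 1.1 Motivation

A hardness proof for Morse matching has to control where a collapse can begin. A disc can be entered through any boundary edge, so reductions usually replace discs by more intricate spaces, such as modified dunce hats and Bing's houses. We observe that, for questions of approximation, unwanted entrances can simply be declared off limits. Ordinary discs then suffice.

### 1.2 The Morse Matching Problems

The input is a simplicial complex, and a solution is a discrete gradient on it. Max-Morse Matching (MaxMM) maximizes the number of paired simplices, or equivalently the number of pairs. Min-Morse Matching (MinMM) minimizes the number of critical simplices.

### 1.3 Related work

Joswig and Pfetsch [8] derived NP-hardness of the exact problem from the erasability problem of Eğecioğlu and Gonzalez [5]. The inapproximability results above are due to Bauer and Rathod [1]. For MaxMM, they encode feedback arc sets by gluing modified dunce hats. For MinMM, they amplify Tancer's theorem on collapsibility [15] by wedge sums. Tancer's reduction, like the earlier one of Malgouyres and Francés [10], encodes 3SAT with Bing's houses.

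Later, Bauer and Rathod treated MinMM in dimension two [2], and Santamaría-Galvis and Woodroofe [14] used relative complexes to simplify the hardness proof for shellability. Besides [1], the work closest to Section 4 is that of Philip and Vågset [13]. To prove a treewidth lower bound, they reduce directed feedback vertex set to erasability, using cylinders and surfaces of higher genus.

Two ideas below are borrowed. Directed cycles serve as obstructions to collapsing in [1, 13]. Gluing many copies along an induced subcomplex and applying the pigeonhole principle is the device by which Duval, Goeckner, Klivans and Martin [4] disproved the partitionability conjecture. The wedge sum of [1] is the case where the subcomplex is a point.

### 1.4 Our contributions

The main result is Theorem 4.3, the MaxMM theorem of [1] with $4662$ and $666$ in place of $4914$ and $702$. Its proof consists of Sections 2 and 4, and starts from the same hardness results for digraphs as [1]. One rule defines the complex for every loopless digraph. The proof needs no special triangulation, no case distinction on degrees, no reduction to oriented graphs, and no homotopy types or Morse inequalities.

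Section 3, which Section 4 does not use, proves the MinMM result of [1] from the NP-hardness of 3SAT alone.

## 2 Background and Preliminaries

### 2.1 Simplicial complexes

Complexes are finite and abstract, and $|K|$ is the number of nonempty simplices of $K$. We write $xyz$ for the simplex $\{x,y,z\}$. If $K$ and $K'$ have disjoint vertex sets, their *join* $K*K'$ consists of $K$, $K'$ and all $\sigma\cup\sigma'$ with $\sigma\in K$ and $\sigma'\in K'$.

A *disc* is a cone $c*Z$ over a cycle $Z$. Its *interior* is the set of its simplices containing the apex $c$. A subcomplex $B\subseteq L$ is *induced* if it contains every simplex of $L$ whose vertices all lie in $B$.

### 2.2 Discrete Morse theory

A complex can be *dismantled* by steps of two kinds:

- a *deletion* removes one maximal simplex;
- a *collapse* removes a pair $(\sigma,\tau)$, where $\tau$ is the only simplex properly containing $\sigma$.

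A *gradient* $\mathcal V$ is the set of collapsed pairs in a complete dismantling, and $|\mathcal V|$ is the number of these pairs. The deleted simplices are *critical*.

Numbering the steps from last to first gives a *discrete Morse function* $f$ for $\mathcal V$. This is an integer-valued function, monotone under inclusion, whose fibres are the pairs and the single critical simplices. Conversely, removing the fibres of such a function in decreasing order is a dismantling, so our definition agrees with that of [1].

A subset of a gradient is a gradient, since a collapse can be replaced by two deletions. Restricting $f$ shows that the pairs lying in a subcomplex form a gradient on it.

A gradient on $L$ *avoids* a subcomplex $B$ if all simplices of $B$ are critical. No simplex of $B$ contains a simplex outside $B$, so the deletions in $B$ can be postponed to the end. Thus the gradients avoiding $B$ are exactly those obtained by dismantling $L$ down to $B$.

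**Lemma 2.1.** *Let $\mathcal V$ be a gradient on $L$ avoiding $B$. Let $S$ be a nonempty set of triangles such that no edge outside $B$ lies in exactly one triangle of $S$. Then some triangle of $S$ is not paired with an edge.*

*Proof.* Choose $\tau\in S$ maximizing $f$, and suppose that it is paired with an edge $\sigma$. Then $\sigma\notin B$, so $\sigma$ lies in a second triangle $\tau'\in S$. This gives $f(\tau')>f(\sigma)=f(\tau)$, a contradiction. ∎

**Lemma 2.2.** *Suppose that a complex contains a disc $c*Z$, and that $c$ lies in no simplex outside this disc.*

1. *The interior of the disc can be removed by deleting one triangle and then collapsing.*
2. *If an edge $e$ of $Z$ lies in no triangle outside the disc, then $e$ and the interior can be removed by collapses alone.*

*Proof.* Write $Z=(z_1,\dots,z_l)$, with $e=z_lz_1$ in the second case. Delete the triangle $cz_lz_1$, or in the second case collapse it with $e$. Then collapse $(cz_j,cz_jz_{j+1})$ for $j=1,\dots,l-1$, and finally $(c,cz_l)$. ∎

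### 2.3 Amplified complexes

Let $B$ be an induced subcomplex of $L$. The *amplified complex* $L_m$ consists of $m$ copies of $L$ that share the vertices of $B$ and no other vertices. Every simplex outside $B$ has a vertex outside $B$, so it belongs to just one copy. In particular, $|L_m|=m|L\setminus B|+|B|$.

**Lemma 2.3.**

1. *A gradient $\mathcal W$ on $L$ avoiding $B$ yields a gradient on $L_m$ with $m|\mathcal W|$ pairs.*
2. *From any gradient $\mathcal V$ on $L_m$, one can compute in polynomial time a gradient $\mathcal W$ on $L$ avoiding $B$ with $|\mathcal W|\ge(|\mathcal V|-|B|)/m$.*

*Proof.* For (1), dismantle the copies down to $B$ one after another. For (2), discard the at most $|B|$ pairs that involve a simplex of $B$. Each remaining pair lies in one copy. Restrict to a copy containing the most pairs. ∎

In both reductions, some vertices are designated as *base vertices*, and $B$ is the complete graph on them. No triangle will have three base vertices, so $B$ is induced. A *gate* is a path with two edges whose ends are base vertices and whose middle vertex is not. Both edges of a gate therefore lie outside $B$. Distinct gates are always vertex-disjoint.

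The complexes we construct have dimension two or three. To obtain any larger dimension $d$, attach a $d$-simplex at one base vertex and count it as part of both $L$ and $B$. This does not change the gradients avoiding $B$.

### 2.4 Acyclic subgraphs

The problem MAS asks for a largest acyclic set of edges in a digraph $G=(V,E)$. Its restriction to digraphs of total degree at most three is 3MAS. A problem is *UGC-hard* if it is NP-hard assuming the unique games conjecture. We quote the following results, which are also the starting point of [1].

**Theorem 2.4.** *Let $\epsilon>0$.*

1. (Newman [11, Theorem 3]) *It is NP-hard to approximate 3MAS within $1-\frac1{126}+\epsilon$.*
2. (Newman [11, Theorem 5]) *A $(1-\frac1{18}+\epsilon)$-approximation algorithm for 3MAS yields a $(\frac12+\delta)$-approximation algorithm for MAS, for some $\delta>0$.*
3. (Guruswami, Manokaran and Raghavendra [7, Theorem 1.1]) *It is UGC-hard to approximate MAS within $\frac12+\epsilon$.*

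Write $\operatorname{mas}(G)$ for the optimum of MAS. A *feedback vertex set* is a set of vertices meeting every directed cycle, and $\operatorname{fvs}(G)$ is the least size of such a set.

**Lemma 2.5.** *Let $G$ have total degree at most three, no loops and no isolated vertices.*

1. *From a feedback vertex set $F$ one can compute an acyclic set of at least $|E|-|F|$ edges. Moreover, $\operatorname{mas}(G)=|E|-\operatorname{fvs}(G)$.*
2. *Both $|E|$ and $|V|$ are at most $2\operatorname{mas}(G)$.*

*Proof.* (1) Each $v\in F$ has indegree at most one or outdegree at most one, so removing at most one edge destroys all cycles through $v$. Conversely, the tails of the edges outside an acyclic set form a feedback vertex set.

(2) For any linear order on $V$, the forward edges are acyclic, and so are the backward edges. A spanning forest is also acyclic, and has at least $|V|/2$ edges. ∎

## 3 Hardness of Approximation of Min-Morse Matching

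We first normalize a 3SAT formula, following Karp's reduction to clique [9]. Discard every clause containing complementary literals. Replace each occurrence of a literal by a new unnegated variable, and add the clause $\neg x\vee\neg y$ whenever $x$ and $y$ stand for complementary occurrences. The new formula is satisfiable exactly when one can pick an occurrence in each old clause with no two complementary, that is, when the old formula is satisfiable.

Let $C_1,\dots,C_k$ be the new clauses. Each has two or three variables and is *positive* (no negations) or *negative* (only negations). Any two share at most one variable.

Take two base vertices $a^+,a^-$, a gate $(p_i,r_i,q_i)$ for each clause, and a non-base vertex $x$ for each variable. Put $a_i=a^+$ if $C_i$ is positive and $a_i=a^-$ otherwise. The 3-complex $L$ is the union of $B$ and the following gadgets.

1. For each clause $C_i$, take the join $Q_i=P_i*Z_i$. Here $P_i$ is a path on the variables of $C_i$, and $Z_i$ is the cycle $(a_i,p_i,r_i,q_i)$.
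2. For each variable $x$, take the disc $D_x$ with a new apex over the cycle
$$(x,\,a^+,\,p_1,r_1,q_1,\,\dots,\,p_k,r_k,q_k,\,a^-).$$

The gadgets have the following property.

> $(*)$ Apart from the vertices $x$ and the edges $xa_i$, a simplex of $Q_i$ containing a variable lies in no other gadget.

Indeed, such a simplex contains two variables of $C_i$, or a variable and one of $p_i,r_i,q_i$. No other gadget has an edge of either kind.

**Lemma 3.1.** *The formula is satisfiable if and only if some gradient on $L$ avoids $B$ and pairs every simplex outside $B$.*

*Proof.* Given a satisfying assignment, choose for each $i$ a variable $x_i$ that satisfies $C_i$. We collapse $L$ to $B$ in four stages.

1. Shrink each path $P_i$ to $x_i$, one end at a time. Let $y\ne x_i$ be an end, with neighbour $x$. By Lemma 2.2(2), the disc $x*Z_i$ on its own collapses to a path, and hence to the vertex $a_i$. Adding $y$ to both members of every pair gives collapses that remove all simplices of the gadget containing $y$, except $y$ and $ya_i$. They are valid in $L$ by $(*)$. At the end, the only triangles left in $Q_i$ are those of $x_i*Z_i$.
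2. If $x$ is true, it was chosen for no negative clause, so the edge $xa^-$ now lies in no triangle outside $D_x$. If $x$ is false, the same holds for $xa^+$. Remove this edge and the interior of $D_x$ by Lemma 2.2(2).
3. For each $i$, omitting the index, collapse in turn
$$(pr,xpr),\quad(xp,xpa),\quad(xr,xrq),\quad(xq,xqa),\quad(r,rq).$$
4. Outside $B$ there remain only the variables, each with one edge leading to $a^+$ or $a^-$. Collapse these pairs.

Conversely, take a gradient as in the statement, with Morse function $f$. Every triangle is paired with an edge or a tetrahedron. The triangles of the discs $D_x$ are maximal, so they are paired with edges.

Consider the sets of triangles of $Q_i$ whose boundary modulo 2 is $Z_i$. The triangles of $x*Z_i$ form one, for any variable $x$ of $C_i$. Among these sets choose $S_i$ minimizing $\sum_{\tau\in S_i}4^{f(\tau)}$. Suppose that $\tau\in S_i$ is paired with a tetrahedron $\rho$. Then $\rho\in Q_i$ by $(*)$, and the other three triangles of $\rho$ have smaller values than $\tau$. Adding $\partial\rho$ modulo 2 preserves the boundary and lowers the sum, which is impossible. Hence all triangles of $S_i$ are paired with edges.

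The boundary edge $a_ip_i$ lies in a triangle of $S_i$. This triangle is $x_ia_ip_i$ for some variable $x_i$ of $C_i$. It suffices to show that no variable is chosen in this way for both a positive and a negative clause, since we can then set each $x_i$ so as to satisfy $C_i$.

Suppose that $x=x_i=x_j$, with $C_i$ positive and $C_j$ negative. Let $S$ be the disjoint union of $S_1,\dots,S_k$ and the set of triangles of $D_x$. An edge lying in exactly one triangle of $S$ is on the boundary of one of these pieces. Outside $B$, the only such boundary edges are $xa^+$, $xa^-$ and the gate edges. Each of them lies in a triangle of $D_x$. But $xa^+$ also lies in a triangle of $S_i$, the edge $xa^-$ in one of $S_j$, and each edge of the $l$-th gate in one of $S_l$. By Lemma 2.1, some triangle of $S$ is not paired with an edge, a contradiction. ∎

**Theorem 3.2.** *For every $\epsilon\in(0,1]$ and $d\ge3$, it is NP-hard to approximate MinMM within $O(n^{1-\epsilon})$ on $d$-complexes with $n$ simplices.*

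*Proof.* Put $s=|L|$ and $m=s^{\lceil3/\epsilon\rceil}$, so that $L_m$ has polynomial size $n\le ms$.

If the formula is unsatisfiable, every gradient $\mathcal W$ on $L$ avoiding $B$ has $2|\mathcal W|\le|L\setminus B|-1$. By Lemma 2.3(2), every gradient $\mathcal V$ on $L_m$ then has $n-2|\mathcal V|\ge m-|B|\ge m-s$ critical simplices.

If the formula is satisfiable, Lemma 2.3(1) gives a gradient on $L_m$ with $|B|\le s$ critical simplices. An algorithm with ratio $Cn^{1-\epsilon}$ therefore leaves at most $Cs(ms)^{1-\epsilon}\le Cm/s$ critical simplices. This is less than $m-s$ once $s$ exceeds a constant, so the algorithm decides satisfiability. ∎

## 4 Hardness of Approximation for Max-Morse Matching

Let $G=(V,E)$ be a digraph without loops. Take two gates $g_v,h_v$ for each $v\in V$. Their ends are the base vertices.

Given a nonempty set $X$ of gates, arrange them in any cyclic order and link consecutive gates by edges of $B$, forming a cycle of length $3|X|$. Let $D(X)$ be the cone over this cycle with a new apex. The 2-complex $L$ is the union of $B$ and the discs
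$$
D_v=D\big(\{g_v,h_v\}\cup\{g_w: (v,w)\in E\}\big),\qquad
D'_v=D\big(\{h_v\}\cup\{g_w:(v,w)\in E\}\big)
$$
for $v\in V$.

The intended collapse enters $D_v$ through $g_v$ and continues into $D'_v$ through $h_v$. Until then, the two discs block the gate $g_w$ of every out-neighbour $w$.

Outside $B$ there are $4|V|$ vertices, namely two apexes and two middle vertices for each $v$. The number $t$ of triangles satisfies
$$
t\le\sum_{v\in V}3\big(2\deg^+(v)+3\big)=6|E|+9|V|. \tag{1}
$$

### 4.1 Structural properties of the reduction

**Lemma 4.1.** *If $F$ is a feedback vertex set of $G$, then $L$ has a gradient avoiding $B$ with $4|V|+t-|F|$ pairs.*

*Proof.* List the vertices of $F$ first, followed by the others in a topological order of $G-F$. For each $v$ in turn, remove the interiors of its two discs as follows.

- If $v\in F$, apply Lemma 2.2(1) to $D_v$.
- If $v\notin F$, all in-neighbours of $v$ have been treated, so $D_v$ is the only remaining disc containing $g_v$. Apply Lemma 2.2(2) to $D_v$ with an edge of $g_v$.
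- In either case, $D'_v$ is now the only remaining disc containing $h_v$. Apply Lemma 2.2(2) to $D'_v$ with an edge of $h_v$.

Outside $B$ there remain only the middle vertices of the gates, each with one or two edges. Where there are two, delete one. Then collapse each middle vertex with its last edge.

All $4|V|$ vertices outside $B$, and all but $|F|$ triangles, have been paired with edges. ∎

**Lemma 4.2.** *Let $\mathcal W$ be a gradient on $L$ avoiding $B$, and let $F$ be the set of those $v$ for which $D_v\cup D'_v$ contains a critical triangle. Then $F$ is a feedback vertex set, and $|\mathcal W|\le4|V|+t-|F|$.*

*Proof.* Each pair has as a member either a vertex outside $B$ or a triangle. Distinct discs share no triangle, so at least $|F|$ triangles are critical. This proves the inequality.

Given a directed cycle of $G$, let $S$ consist of the triangles of $D_v$ and $D'_v$ for all $v$ on the cycle. An edge of $D_v\cup D'_v$ outside $B$ is of one of three kinds.

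- It contains an apex. Then it lies in two triangles of one disc.
- It belongs to $h_v$, or to $g_w$ with $(v,w)\in E$. Then it lies in both $D_v$ and $D'_v$.
- It belongs to $g_v$. Then it lies in both discs of the predecessor of $v$ on the cycle.

In each case the edge lies in at least two triangles of $S$. By Lemma 2.1, some triangle of $S$ is not paired with an edge. Being maximal, it is critical. Hence the cycle meets $F$. ∎

### 4.2 Inapproximability results

**Theorem 4.3.** *For every $\epsilon>0$ and $d\ge2$, approximating MaxMM on $d$-complexes is NP-hard within $1-\frac1{4662}+\epsilon$ and UGC-hard within $1-\frac1{666}+\epsilon$.*

*Proof.* Suppose that MaxMM has a $(1-\delta)$-approximation algorithm, with $\delta\ge0$. Given a loopless digraph $G$, construct $L$ and put
$$\mu=4|V|+t-\operatorname{fvs}(G),\qquad m=\lceil|B|/\epsilon\rceil.$$
By Lemmas 4.1 and 2.3(1), the complex $L_m$ has a gradient with $m\mu$ pairs. The algorithm therefore finds one with at least $(1-\delta)m\mu$ pairs. Lemma 2.3(2) turns it into a gradient on $L$ avoiding $B$ with at least $(1-\delta)\mu-\epsilon$ pairs. Lemma 4.2 then gives a feedback vertex set $F$ with
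$$
|F|\le\operatorname{fvs}(G)+\delta\mu+\epsilon. \tag{2}
$$
All of this takes polynomial time.

Now let $G$ be an instance of 3MAS. Discarding loops and then isolated vertices does not change its acyclic edge sets, and we may assume that $A=\operatorname{mas}(G)\ge1$. By (1) and Lemma 2.5,
$$
\mu\le13|V|+5|E|+\big(|E|-\operatorname{fvs}(G)\big)\le26A+10A+A=37A.
$$
By (2) and Lemma 2.5(1), we obtain an acyclic edge set of size at least
$$
|E|-|F|\ge A-\delta\mu-\epsilon\ge(1-37\delta-\epsilon)A.
$$
For $\delta=\frac1{37\kappa}-\epsilon$, this is a $(1-\frac1\kappa+36\epsilon)$-approximation for 3MAS. By Theorem 2.4, that ratio is NP-hard for $\kappa=126$ and UGC-hard for $\kappa=18$. Finally, $37\cdot126=4662$ and $37\cdot18=666$. ∎

**Remark 4.4.** The NP-hardness statement also follows without Theorem 2.4, and with a better constant. Chlebík and Chlebíková [3, Theorem 17] showed that minimum vertex cover in 4-regular graphs is NP-hard to approximate within $\frac{53}{52}$.

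Replace each edge of such a graph by two opposite directed edges. The feedback vertex sets of the resulting digraph $G$ are exactly the vertex covers. We have $|E|=4|V|$ and $\operatorname{fvs}(G)\ge|V|/2$, so
$$\mu\le37|V|-\operatorname{fvs}(G)\le73\operatorname{fvs}(G).$$
Since $73\cdot52=3796$, inequality (2) shows that MaxMM is NP-hard to approximate within $1-\frac1{3796}+\epsilon$.

## 5 Conclusion & Discussion

Both proofs rest on the same exchange. We accept an additive error of $|B|$, which amplification makes negligible, and in return the gadgets may have free edges anywhere in $B$. The method has a corresponding limit: Lemma 3.1 shows that collapsibility onto a prescribed subcomplex is NP-hard, but it does not reprove Tancer's theorem about collapsibility to a point.

The constants for MaxMM are inherited from the quoted results on graphs, whose proofs we have not re-examined. The NP-hardness bound now has two independent sources. The UGC bound depends on Newman's degree reduction, here as in [1], and a second derivation of it would be of interest. A proof of the unique games conjecture has recently been announced [12]. We do not use it, but it would make the second bound of Theorem 4.3 an NP-hardness result as well.
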